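# Constraints on non-standard interactions of arbitrary strength from atmospheric neutrinos

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is proved that nearly maximal disappearance of high-energy atmospheric muon neutrinos forces two eigenvalues of the matter potential to be nearly equal. The bound on their gap is explicit, needs only finite energies, and holds for all eight non-standard parameters at any strength. Its leading term is sharp. The relation $\epsilon_{\tau\tau}\simeq|\epsilon_{e\tau}|^2/(1+\epsilon_{ee})$ follows, from the $1/E^2$ term of the probability rather than the $1/E$ term. A converse is also proved.

---

Neutral-current non-standard interactions (NSI) are a main target of atmospheric and long-baseline neutrino experiments. They change the matter potential to $A(x)V$, where

$$V_{\alpha\beta}=\delta_{e\alpha}\delta_{e\beta}+\epsilon_{\alpha\beta},\qquad A=\sqrt2\,G_FN_e ,\tag{1}$$

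and $V$ is hermitian. As usual, we take $V$ to be the same throughout the Earth and neglect absorption. With one parameter switched on at a time, IceCube DeepCore finds $|\epsilon_{e\mu}|\lesssim0.15$, $|\epsilon_{e\tau}|\lesssim0.17$, $|\epsilon_{\mu\tau}|\lesssim0.023$ and $|\epsilon_{\tau\tau}-\epsilon_{\mu\mu}|\lesssim0.04$ at 90% CL [1]. Much larger values are allowed when the parameters vary together [2,3]. The analyses of a general flavor structure in Refs. [1,3,4,5] impose that two eigenvalues of $V$ coincide. Here that degeneracy is derived, with an explicit error.

Consider a chord of length $L$ through the Earth. Let $\Delta m^2$ be the largest mass-squared difference, and put

$$\phi=\frac{\Delta m^2L}{4E},\qquad X(s)=\int_0^{sL}A\,dx,\qquad X=X(1).$$

Up to a phase, the evolution matrix obeys $i\,dS/ds=[\phi\kappa+X'(s)V]S$. Here $\kappa$ is the mass-squared matrix, shifted and scaled so that its eigenvalues lie in $[-1,1]$. We expand the disappearance probability as

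$$D(\phi)\equiv1-P(\nu_\mu\to\nu_\mu)=c_0+c_1\phi+c_2\phi^2+\cdots .\tag{2}$$

The antineutrino evolution matrix is $S(-\phi)^*$, so the charge average is $D_{\rm av}(\phi)=[D(\phi)+D(-\phi)]/2$.

At uniform density, Eq. (2) is the expansion of Refs. [6,7], up to powers of $X/2$ in the coefficients. Those papers argued that a small $c_0$ requires small $\epsilon_{\alpha\mu}$, and that a small $c_1$ requires $\epsilon_{\tau\tau}\simeq|\epsilon_{e\tau}|^2/(1+\epsilon_{ee})$. Ref. [6] raised the problem of determining $c_2$ and its zenith dependence.

Let $\lambda_j$ and $|j\rangle$ be the eigenvalues and orthonormal eigenvectors of $V$, and define

$$\omega_{ij}=\lambda_i-\lambda_j,\qquad g=\min_{i\ne j}|\omega_{ij}|,\qquad W=\max_{i,j}|\omega_{ij}|,\qquad v^2=|\epsilon_{e\mu}|^2+|\epsilon_{\mu\tau}|^2 .$$

Let $M$ be the $e$–$\tau$ block of $V-\epsilon_{\mu\mu}$. The component of $\kappa|\mu\rangle$ orthogonal to $|\mu\rangle$ is denoted by $|h\rangle$. Its squared norm $\sigma^2\le1$ is approximately $\sin^22\theta_{23}$. We also put $\operatorname{sinc}y=\sin y/y$ and

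$$p_j=|\langle j|\mu\rangle|^2,\qquad q_j=|\langle j|h\rangle|^2,\qquad F(\omega)=\int_0^1e^{i\omega X(s)}ds,\qquad f_{ij}=1-|F(\omega_{ij})|^2 .$$

No approximation is made in $\epsilon_{\alpha\beta}$, $\theta_{13}$ or $\Delta m^2_{21}$.

**(I) The first two coefficients.** For any density profile,

$$c_0=c_0(X)=\sum_{i,j}p_ip_j(1-\cos\omega_{ij}X),\qquad |c_1|\le2\sqrt{c_0(1-c_0)},\tag{3}$$

$$v^2\le\frac{W^2c_0(X)}{4\sin^2(WX/2)}\qquad(0<WX<2\pi).\tag{4}$$

Thus $c_1$ vanishes whenever $c_0$ does, whatever the value of $\epsilon_{\tau\tau}$. This corrects the argument from $c_1$ in Refs. [6,7].

We call $c_0$ the plateau. For $0\le Y\le X$, $c_0(Y)$ is the plateau on a shallower chord. Let $\eta$ be an upper bound on the two zenith averages

$$\eta_1=\int_0^1\big[(1-s)\,c_0(X(s))+s\,c_0(X-X(s))\big]ds,\qquad
\eta_2=\int_0^1\!\!\int_0^1c_0(X(s)-X(s'))\,ds\,ds' .$$

The largest plateau is one admissible choice. Note that $\eta_2=\sum_{i,j}p_ip_jf_{ij}$.

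**(II) The third coefficient and its zenith dependence.** For any density profile, $c_2\le1$ and

$$-3\sqrt\eta\le\sqrt{1-c_2}-\sqrt{1-R}\le4\sqrt\eta,\qquad R\equiv\sum_{i,j}q_ip_j|F(\omega_{ij})|^2 .\tag{5}$$

If $v=0$, this is the exact formula $c_2=\sum_\pm q_\pm|F(m_\pm)|^2$, where $m_\pm$ are the eigenvalues of $M$.

**(III) The coefficients from finite energies.** For $0<\phi<\pi/2$,

$$\Big(1-\frac{4\phi^2}{\pi^2}\Big)T\le1-c_2-\frac23c_0\le T,\qquad
T\equiv\frac{2[\sin^2\phi-D_{\rm av}(\phi)]}{\phi\sin2\phi}+\frac{c_0}{\phi^2}.\tag{6}$$

Charge identification can be avoided by using two energies. Let $D$ now refer to any fixed mixture of neutrinos and antineutrinos, and put

$$G(\phi)=\frac{\sin^2\phi-D(\phi)}{\sin2\phi},\qquad \Gamma=2\,\frac{G(\phi)-G(\phi')}{\phi-\phi'} .$$

Then, for $0<\phi'<\phi<\pi/2$,

$$c_0\le\phi\phi'\,\Gamma,\qquad 1-c_2\le\Big(1+\frac{2\phi}{\pi}\Big)\Big(1+\frac{2\phi'}{\pi}\Big)\Gamma .\tag{7}$$

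**(IV) The main constraint.** Let $d$ be any upper bound on $1-c_2$, for instance from Eq. (6) or (7). Put

$$z=\big(\sqrt d+\sqrt{10\eta}\,\big)^2,\qquad\delta_j=\min_{i\ne j}f_{ij}.$$

For every $V$ and every density profile,

$$\sum_jp_j\delta_j\le1-\sigma^2+\sigma^2\sum_jp_j\delta_j\le z .\tag{8}$$

Suppose further that the profile is symmetric, and that every segment centered on the midpoint has at least the mean density of the chord. The Earth's diameter has this property. Let $\varrho=X/(LA_{\max})$. If $z<z_0\equiv1-(1-0.78\varrho)^2$, then

$$\boxed{\;g\le\gamma(z)\equiv\frac2X\operatorname{sinc}^{-1}\!\sqrt{1-z}\;\le\;\frac1X\sqrt{\frac{12z}{1-z}}\;}\tag{9}$$

with the inverse taken on $[0,\pi]$. If also $2z<z_0$, then either the whole potential is small, $W\le2\gamma(2z)$, or

$$\frac{\big|(1+\epsilon_{ee}-\epsilon_{\mu\mu})(\epsilon_{\tau\tau}-\epsilon_{\mu\mu})-|\epsilon_{e\tau}|^2\big|}{\|M\|}\le\gamma(z)+\frac{4v^2}{W},\tag{10}$$

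where $\|M\|=\max|m_\pm|$. For $v=0$, Eq. (10) holds whenever $z<z_0$.

The bound $g\le\gamma(z)$ contains neither the mixing angles nor the strength $W$. It is attained with $d=1-c_2$ and $\eta=0$ at uniform density. To see this, take maximal $\mu$–$\tau$ mixing, diagonal $V$, a small $|\epsilon_{\tau\tau}-\epsilon_{\mu\mu}|=g$ and a large $\epsilon_{ee}$. Then $c_2=\operatorname{sinc}^2(gX/2)$ by (II).

In contrast, $W$ cannot be removed from Eqs. (4) and (10). Take $V=W|w\rangle\langle w|$ with a unit vector $|w\rangle$ and small $p=|\langle w|\mu\rangle|^2$, as in Ref. [3]. Then $c_0\le4p$ and Eq. (4) is an equality. However, $v=W\sqrt{p(1-p)}$ and the left side of Eq. (10) equals $Wp$, and both grow without bound with $W$.

**(V) The converse.** Let $X$ and $\varrho$ refer to the chord of largest column density, and define

$$Q=1-\sigma^2+\sum_{i,j}(p_i+q_i)\,p_j\,t_{ij},\qquad t_{ij}=\min\{1,\omega_{ij}^2X^2/4\}.$$

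On every chord and at every energy,

$$|D_{\rm av}(\phi)-\sin^2\phi|\le c_0+(1-c_2)\phi^2\le(2+33\phi^2)\,Q .\tag{11}$$

If $\mathcal E$ is the supremum of the left side over all chords and $0<\phi\le\pi/4$, then

$$\frac{\varrho}{180}\,Q\le\mathcal E\le23\,Q .\tag{12}$$

Hence $Q\ll1$ is necessary and sufficient for the charge-averaged disappearance to mimic maximal vacuum oscillation, uniformly in the NSI strength. The numerical constants here, and the coefficients of $\sqrt\eta$ above, are not claimed to be optimal.

As an illustration, the Earth's diameter has $X\simeq20$, $\varrho\simeq2/3$ and $z_0\simeq0.77$, and $\phi=\pi/4$ corresponds to about 50 GeV. Suppose that $D_{\rm av}\ge0.45$ there, and that $c_0\le0.005$ at all zenith angles. Then we may take $d=0.139$ and $z=0.356$, so that $g<0.12$ with all eight parameters free. If $W>0.37$, we also have $v<0.036\,W$, and the left side of Eq. (10) is below $0.12+0.005\,W$. These inputs are hypothetical. No fit has been made, and no confidence limit is claimed.

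The parabola $\epsilon_{\tau\tau}=|\epsilon_{e\tau}|^2/(1+\epsilon_{ee})$ and its explanation by a degenerate eigenvalue are due to Friedland, Lunardini and Maltoni [2]. They estimated $\min|m_\pm|\lesssim0.2$ by comparing the matter and vacuum terms, assuming $\epsilon_{\alpha\mu}=\theta_{13}=\Delta m^2_{21}=0$, and checked this against a fit. A numerical sensitivity study with $\epsilon_{\alpha\mu}\ne0$ appears in Ref. [8]. The plateau was used to bound $\epsilon_{\mu\tau}$ in Refs. [9,10]. Perturbation theory at high energy in varying density was developed in Ref. [11], and Ref. [7] gave $c_2$ on the parabola at uniform density.

Equation (16) below is an integrated form of the classical interpolation formula used by Duffin and Schaeffer [12]. The inequality $c_2\le1$ is a kind of quantum speed limit, and such limits have been evaluated for neutrinos in matter [13]. To our knowledge, the general formula (5), the bounds (8)–(10) and the converse (12) are new. The proofs follow.

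*Proof of (I).* Put

$$\Pi=|\mu\rangle\langle\mu|,\qquad \Pi_Y=e^{-iYV}\Pi\,e^{iYV},\qquad \kappa(s)=e^{iX(s)V}\kappa\,e^{-iX(s)V}.$$

In the interaction picture the density matrix obeys $\rho'=-i\phi[\kappa(s),\rho]$ with $\rho(0)=\Pi$, and $D=1-\operatorname{tr}[\Pi_{-X}\,\rho(1)]$. Iterating twice gives $c_0=1-\operatorname{tr}(\Pi_{-X}\Pi)$ and

$$c_1=i\int_0^1\operatorname{tr}\big(\kappa(s)[\Pi,\Pi_{-X}]\big)ds,\qquad
c_2=\int_\triangle\operatorname{tr}\big(i[\kappa(s),\Pi_{-X}]\;i[\kappa(s'),\Pi]\big),\tag{13}$$

where $\triangle$ is the triangle $0<s'<s<1$. The formula for $c_0$ follows in the eigenbasis of $V$. The commutator $[\Pi,\Pi_{-X}]$ has eigenvalues $0$ and $\pm i\sqrt{c_0(1-c_0)}$, and $\|\kappa(s)\|\le1$. This gives the bound on $c_1$.

Since $v^2$ is the variance of $V$ in the state $|\mu\rangle$, we have $\sum p_ip_j\omega_{ij}^2=2v^2$. Concavity of the sine on $[0,\pi]$ gives $|\sin(\omega_{ij}X/2)|\ge(|\omega_{ij}|/W)\sin(WX/2)$. Inserting this in Eq. (3) proves Eq. (4). ∎

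*Proof of (II).* The idea is to write $1-c_2$ as a sum of squares. In this proof matrices carry the Hilbert–Schmidt norm. For hermitian $B$, define the linear maps

$$J(B)=\frac{i}{\sqrt2}[\kappa,B],\qquad N(B)=\big(\operatorname{tr}\kappa B,\ \sqrt{1-\kappa^2}\,B\big).$$

Expanding the squares gives

$$\|J(B)\|^2+\|N(B)\|^2=\operatorname{tr}B^2+(\operatorname{tr}\kappa B)^2-\operatorname{tr}(\kappa B\kappa B).\tag{14}$$

This equals 1 when $B$ is a rank-one projector. The matrix $B=\Pi_Y-\Pi$ has eigenvalues $0$ and $\pm\sqrt{c_0(Y)}$. For it, Eq. (14) equals $2c_0(Y)(1-\det\kappa_2)\le4c_0(Y)$, where $\kappa_2$ is the compression of $\kappa$ to the plane of the last two eigenvectors.

For $(s,s')\in\triangle$, put $Y=X(s)-X(s')$, $u=e^{-iYV}$ and

$$\Psi(B,B')=\big(J(B)-uJ(B')u^\dagger,\ N(B),\ N(B')\big).$$

For rank-one projectors, $\|\Psi(B,B')\|^2=2-2\operatorname{tr}[J(B)uJ(B')u^\dagger]$. The triangle has area $1/2$, so Eq. (13) becomes

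$$1-c_2=\int_\triangle\big\|\Psi(\Pi_{X(s)-X},\Pi_{X(s')})\big\|^2\ \ge0 .$$

Define $\hat c_2$ by $1-\hat c_2=\int_\triangle\|\Psi(\Pi,\Pi)\|^2$. By linearity and Eq. (14), the two vectors $\Psi$ differ in norm by at most

$$2\sqrt{c_0(X-X(s))}+2\sqrt{c_0(X(s'))}.$$

The square of this expression has integral at most $8\eta_1$ over $\triangle$. Minkowski's inequality therefore gives

$$\big|\sqrt{1-c_2}-\sqrt{1-\hat c_2}\,\big|\le\sqrt{8\eta}.\tag{15}$$

Since $J(\Pi)=i(|h\rangle\langle\mu|-|\mu\rangle\langle h|)/\sqrt2$, we have

$$\hat c_2=2\int_\triangle\operatorname{Re}\big[\langle\mu|u|\mu\rangle\langle h|u^\dagger|h\rangle-\langle\mu|u|h\rangle\langle\mu|u^\dagger|h\rangle\big].$$

The first term gives $R$, because $2\int_\triangle\cos\omega Y=|F(\omega)|^2$. Each factor of the second term has modulus at most $\sigma\sqrt{c_0(Y)}$, because $\langle\mu|h\rangle=0$. Hence $|\hat c_2-R|\le\eta$. Together with Eq. (15), this gives

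$$1-R\le\big(\sqrt{1-c_2}+\sqrt{8\eta}\,\big)^2+\eta\le\big(\sqrt{1-c_2}+3\sqrt\eta\,\big)^2$$

and $\sqrt{1-c_2}\le\sqrt{1-R}+(1+\sqrt8)\sqrt\eta$. These imply Eq. (5). ∎

*Proof of (III).* The amplitude $a(\zeta)=\langle\mu|S(\zeta)|\mu\rangle$ is entire, and Gronwall's inequality gives $|a(\zeta)|\le e^{|\operatorname{Im}\zeta|}$. Thus $D(\zeta)=1-a(\zeta)\overline{a(\bar\zeta)}$ is entire, is $O(e^{2|\operatorname{Im}\zeta|})$, and lies in $[0,1]$ on the real axis. A fixed mixture of $D(\zeta)$ and $D(-\zeta)$ has the same properties and the same $c_0$ and $c_2$.

The poles of $G$ lie among the points $\phi_n=n\pi/2$, with residues $-r_n/2$. Here $r_n=D(\phi_n)$ for even $n$ and $r_n=1-D(\phi_n)$ for odd $n$. In particular, $r_n\ge0$ and $r_0=c_0$.

The function $G$ is uniformly bounded on the squares centered at the origin with half-sides $(2l+1)\pi/4$. Integrate $G(\zeta)/[(\zeta-\phi)(\zeta-\phi')]$ around them and let $l\to\infty$. The result is

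$$\Gamma=\sum_{n\in\mathbb Z}\frac{r_n}{(\phi_n-\phi)(\phi_n-\phi')}.\tag{16}$$

Setting $\phi'=-\phi$, and then letting $\phi\to0$, gives

$$T=\sum_{n\ne0}\frac{r_n}{\phi_n^2-\phi^2},\qquad 1-c_2=\frac23r_0+\sum_{n\ne0}\frac{r_n}{\phi_n^2}.\tag{17}$$

Equation (6) follows term by term from $|\phi_n|\ge\pi/2$.

For $0<\phi'<\phi<\pi/2$, every term of Eq. (16) is nonnegative, and the $n=0$ term gives the bound on $c_0$. Put $C=(1+2\phi/\pi)(1+2\phi'/\pi)$. Then $(\phi_n-\phi)(\phi_n-\phi')\le C\phi_n^2$ for $n\ne0$, and $C/(\phi\phi')\ge16/\pi^2>2/3$. Comparison with Eq. (17) proves the rest of Eq. (7). ∎

*Proof of (IV).* Since $|h\rangle$ is orthogonal to $|\mu\rangle$, Bessel's inequality gives $q_j\le\sigma^2(1-p_j)$. Also, $\sum_jp_j(1-p_j)\delta_j\le\eta_2$. Therefore

$$\sigma^2-R=\sum_{i,j}q_ip_jf_{ij}\ge\sum_jp_j\delta_j(\sigma^2-q_j)\ge\sigma^2\sum_jp_j^2\delta_j\ge\sigma^2\sum_jp_j\delta_j-\eta .$$

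By Eq. (5), the middle member of Eq. (8) is then at most $(\sqrt d+3\sqrt\eta)^2+\eta\le z$. The first inequality of Eq. (8) holds because $\sum p_j\delta_j\le1$.

Next put $y=|\omega|X/2$. The measure $ds-\varrho\,dX(s)/X$ is positive and has mass $1-\varrho$. So, for any profile,

$$\big|e^{-i\omega X/2}F(\omega)-\varrho\operatorname{sinc}y\big|\le1-\varrho .\tag{18}$$

Under the hypothesis on the profile, $Z(s)=X(s)-X/2$ is odd about $s=1/2$, and $X|s-1/2|\le|Z(s)|\le X/2$. For $y\le\pi$ this and Eq. (18) give

$$-(1-\varrho)\le e^{-i\omega X/2}F(\omega)=\int_0^1\cos\omega Z(s)\,ds\le\operatorname{sinc}y .$$

For $y\ge\pi$ we have $|\operatorname{sinc}y|<0.22$, so $|F|\le1-0.78\varrho$. Consequently, $1-|F(\omega)|^2\le z<z_0$ implies $|\omega|\le\gamma(z)$.

By Eq. (8), some $\delta_j$ is at most $z$, which proves $g\le\gamma(z)$. The second inequality of Eq. (9) follows from $\sin^{-2}y\ge y^{-2}+1/3$ on $(0,\pi)$.

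The left side of Eq. (10) is $\min|m_\pm|$. If $v=0$, choose $|\mu\rangle$ as one of the eigenvectors. Its $\delta_j$ is at most $z$, and Eq. (10) follows.

In general, let $\lambda_a,\lambda_b$ be the closest pair of eigenvalues. The third one, $\lambda_c$, lies at distance $g'=W-g\ge W/2$ from the nearer of them. By Cauchy interlacing, the $e$–$\tau$ block of $V$ has an eigenvalue between $\lambda_a$ and $\lambda_b$. Since $\epsilon_{\mu\mu}=\sum p_j\lambda_j$, we obtain

$$\min|m_\pm|\le(1-p_c)g+p_cW=g+p_cg' .$$

If $p_c\ge1/2$, Eq. (8) gives $\delta_c\le2z$, so $W\le2g'\le2\gamma(2z)$. Otherwise $v^2\ge p_c(1-p_c)g'^2\ge p_cg'W/4$, which gives Eq. (10). ∎

*Proof of (V).* Equation (17) can be rewritten, for all real $\phi$, as

$$\sin^2\phi-D_{\rm av}=-c_0\operatorname{sinc}2\phi+\phi^2\sum_{n\ne0}\frac{r_n}{\phi_n^2}K_n(\phi),$$

$$K_n(\phi)=\frac{\phi_n^2\operatorname{sinc}2\phi}{\phi_n^2-\phi^2}=\frac12\int_{-1}^1\big[1-(-1)^n\cos n\pi t\big]\cos2\phi t\,dt .$$

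The weight in the integral is nonnegative and normalized, so $|K_n|\le1$. This proves the first inequality of Eq. (11).

Put $Q_0=\sum p_ip_jt_{ij}$. On any chord, Eq. (3) gives $c_0\le2Q_0$, so we may take $\eta=2Q_0$. The variance of $X(s)$ is at most $X^2/4$, so $f_{ij}\le t_{ij}$ and $1-R\le Q-Q_0$. Then Eq. (5) and the Cauchy–Schwarz inequality give

$$\sqrt{1-c_2}\le\sqrt{Q-Q_0}+4\sqrt{2Q_0}\le\sqrt{33Q}.$$

This completes Eq. (11) and gives the upper bound in Eq. (12).

For the lower bound, letting $\phi\to0$ shows that every plateau is at most $\mathcal E$. We may therefore take $\eta=\mathcal E$. On the chord of largest column density, Eq. (6) at $\phi=\pi/4$ gives

$$1-c_2\le\Big(\frac8\pi+\frac{16}{\pi^2}+\frac23\Big)\mathcal E\le(2.2)^2\,\mathcal E .$$

Hence $1-R\le(5.2)^2\mathcal E$ by Eq. (5). Equation (18) and $1-|\operatorname{sinc}y|\ge0.158\min\{1,y^2\}$ give $f_{ij}\ge0.158\,\varrho\,t_{ij}$. Thus

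$$0.158\,\varrho\,Q\le1-\sigma^2+\sum_{i,j}(p_i+q_i)p_jf_{ij}=1-R+\eta_2\le28.04\,\mathcal E ,$$

which proves Eq. (12). ∎

The bound (9) has a floor, because the standard three-flavor scheme itself gives $1-c_2$ of order $0.1$ on the diameter. Comparing two zenith angles can remove it. For uniform density and $v=0$, (II) gives

$$c_2(X)-c_2(2X)=\sum_\pm q_\pm\operatorname{sinc}^2(m_\pm X/2)\,\sin^2(m_\pm X/2),$$

which vanishes for the standard potential at $X=2\pi$. A natural next step is to extract $c_2$ by Eqs. (6) and (7) in several zenith bins at IceCube, KM3NeT and Hyper-Kamiokande.

**References**

[1] IceCube Collaboration, Phys. Rev. D 104 (2021) 072006, arXiv:2106.07755.

[2] A. Friedland, C. Lunardini and M. Maltoni, Phys. Rev. D 70 (2004) 111301, hep-ph/0408264.

[3] M. C. Gonzalez-Garcia, M. Maltoni and J. Salvado, JHEP 05 (2011) 075, arXiv:1103.4365.

[4] P. Coloma, M. C. Gonzalez-Garcia, M. Maltoni, J. P. Pinheiro and S. Urrea, JHEP 08 (2023) 032, arXiv:2305.07698.

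[5] S. Jain et al., for the IceCube Collaboration, arXiv:2601.22374.

[6] O. Yasuda, arXiv:1010.5962.

[7] H. Oki and O. Yasuda, arXiv:1003.5554.

[8] S. Fukasawa and O. Yasuda, arXiv:1608.05897.

[9] N. Fornengo et al., Phys. Rev. D 65 (2002) 013010, hep-ph/0108043.

[10] A. Esmaili and A. Yu. Smirnov, JHEP 06 (2013) 026, arXiv:1304.1042.

[11] E. Kh. Akhmedov, M. Maltoni and A. Yu. Smirnov, Phys. Rev. Lett. 95 (2005) 211801.

[12] R. J. Duffin and A. C. Schaeffer, Bull. Amer. Math. Soc. 43 (1937) 554.

[13] S. Bouri, A. K. Jha and S. Banerjee, arXiv:2405.13114; A. K. Jha, L. Konwar and R. Mohanta, arXiv:2602.03748.
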